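\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[Curvature estimates without a gradient bound]{Curvature estimates without a gradient bound for Hessian equations in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a curvature estimate for closed immersed semi-convex solutions of $\sigma_k(\kappa)=f(X,\nu)$ in hyperbolic space, for every $k$. The hypersurface need not be star-shaped, and the bound does not involve its $C^1$ norm. Examples show that semi-convexity cannot be dropped if $k<n$. For $k=n-1$ we also prove an estimate for star-shaped solutions which uses neither semi-convexity nor a gradient bound. Both results rest on a concavity inequality for a cluster of large eigenvalues.
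\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a hypersurface in the hyperbolic space $\mathbb{H}^{n+1}$ with unit normal $\nu$ and principal curvatures $\kappa_1\geq\cdots\geq\kappa_n$. We study the equation
\begin{align}\label{Eq}
\sigma_k(\kappa(X))=f(X,\nu(X)),\quad X\in M,
\end{align}
where $\sigma_k$ is the $k$-th elementary symmetric function. Throughout, $M$ is of class $C^4$, and $f$ is a positive $C^2$ function on a neighbourhood of $\{(X,\nu(X))\}$ in the unit tangent bundle. We call $M$ \emph{admissible} if $\kappa$ takes values in
\begin{align*}
\Gamma_k=\{\lambda\in\mathbb{R}^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\},
\end{align*}
and \emph{semi-convex} with constant $K\geq0$ if $\kappa_n\geq-K$ on $M$.

Special cases of (\ref{Eq}) in $\mathbb{R}^{n+1}$ include the Minkowski problem \cite{CY,Pog} and the problems of prescribing Weingarten curvatures \cite{CNS,GG} and curvature measures \cite{GLL}. For general $f(X,\nu)$, Guan, Ren and Wang \cite{GRW} estimated the curvature of convex solutions, and of star-shaped admissible solutions when $k=2$. Ren and Wang \cite{RW1,RW2} treated star-shaped admissible solutions for $k=n-1$ and $k=n-2$; see also Lu and Tsai \cite{LuT}. Recently Yan \cite{Yan} reached the range $2k\geq n$, and Yang \cite{Yang} independently the range $2k>n$. For the equation $\sigma_k(D^2u)=f(x,u,Du)$, Ren, Wang and Yin \cite{RWY} obtained the global second derivative estimate for all $k$.

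In $\mathbb{H}^{n+1}$, estimates are due to Jin and Li \cite{JL} for $f=f(X)$, to Spruck and Xiao \cite{SX} for $k=2$, and to Chen, Li and Wang \cite{CLW} for $k=n-1$ and for convex solutions. Our starting point is the theorem of Lu \cite{Lu}: for every $k$, the curvature of a closed, admissible, semi-convex and strictly star-shaped solution is bounded in terms of $n,k,K,\inf f,\|f\|_{C^2}$ and $\|M\|_{C^1}$.

All these estimates for general $f$ take a gradient bound as an input. For hypersurfaces, this means a positive lower bound for the support function. We show that both the gradient bound and star-shapedness itself can be removed from Lu's theorem.

\begin{theo}\label{Theorem-A}
Let $1\leq k\leq n$. Let $M$ be a closed immersed admissible solution of (\ref{Eq}) contained in a ball of radius $R$ in $\mathbb{H}^{n+1}$. If $M$ is semi-convex with constant $K$, then
\begin{align*}
\max_M|\kappa|\leq e^{C(1+K)^2},
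\end{align*}
where $C$ depends only on $n,k,R,\inf f$ and $\|f\|_{C^2}$.
\end{theo}

The proof works in any Riemannian manifold carrying a strictly convex function, in particular in $\mathbb{R}^{n+1}$. It allows a boundary, and it also gives an interior estimate of Pogorelov type; see Theorem \ref{Theorem-A-general}.

For $k=n-1$ one may instead keep star-shapedness, as a purely qualitative condition, and remove both semi-convexity and the gradient bound. Let $r$ be the distance to a fixed point of $\mathbb{H}^{n+1}$.

\begin{theo}\label{Theorem-B}
Let $n\geq3$ and $k=n-1$. Let $M$ be a closed admissible solution of (\ref{Eq}) in $\mathbb{H}^{n+1}$ on which $\langle\partial_r,\nu\rangle\geq0$ and $0<r_1\leq r\leq r_2$. Then
\begin{align*}
\max_M|\kappa|\leq C,
\end{align*}
where $C$ depends only on $n,r_1,r_2,\inf f$ and $\|f\|_{C^2}$.
\end{theo}

Thus the $C^1$ norm in the estimates of \cite{CLW,LuT,RW1} for $k=n-1$ can be replaced by $C^0$ bounds (Theorem \ref{Theorem-B-general} covers $\mathbb{R}^{n+1}$ too). It is natural to ask whether the two geometric hypotheses can be dropped together. For $k=n$ they can, by Theorem \ref{Theorem-A} with $K=0$. In all other cases they cannot.

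\begin{prop}\label{Example}
Let $1\leq k<n$. There are closed embedded admissible hypersurfaces $M_\tau$ in a fixed ball of $\mathbb{H}^{n+1}$ with $\sigma_k(\kappa)=f_\tau(X)$ such that, as $\tau\to0$, the functions $f_\tau$ converge smoothly to a positive constant on this ball and $\max_{M_\tau}|\kappa|\to\infty$.
\end{prop}

We do not determine the optimal dependence on $K$ in Theorem \ref{Theorem-A}, nor whether Theorem \ref{Theorem-B} extends to smaller $k$.

\medskip

We now describe the method. When the linearized operator is applied to $\ln\kappa_1$, the dependence of $f$ on $\nu$ produces a term $\kappa_1f_{\nu\nu}$. It is usually absorbed by a large multiple of the logarithm of the support function, and this requires the gradient bound. We make the term cancel instead, by using the test function
\begin{align*}
\frac{\kappa_1^{m_1}\cdots\kappa_l^{m_l}}{f(X,\nu)},\quad m_1>\cdots>m_l>1,
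\end{align*}
where $l<k$ counts the curvatures whose maxima over $M$ are comparable to $\max\kappa_1$. Since the exponents are close to $1$, the second derivatives of $f$ almost cancel. The interchanging formula absorbs the remainder because $l<k$. Since the exponents are distinct, the third order terms have a strictly positive part. For $k=n$ and $l=n-1$, the test function is a perturbation of the largest radius of curvature, which Pogorelov \cite{Pog} estimated in the Minkowski problem.

The third order terms are controlled by Lemma \ref{Concavity}. Its closest predecessors are the inequalities of Lu \cite[Lemma 3.1]{Lu}, Zhang \cite{Zhang}, and Dong, Xu and Zhang \cite{DXZ}, which concern the largest eigenvalue. We need an inequality for each eigenvalue of the cluster, with an asymptotically exact coefficient for all the others. The comparison of $\sigma_k$ with $\sigma_l$ in its proof comes from \cite{GLL,GRW,Lu}.

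\medskip

Section 2 contains the basic formulas, and Section 3 the concavity inequality. Theorems \ref{Theorem-A} and \ref{Theorem-B} are proved in Sections 4 and 5, and Proposition \ref{Example} in Section 6.

\section{Preliminaries}

The indices $p,q,s$ run from $1$ to $n$. Whenever an integer $l$ is given, the indices $a,b,c$ run from $1$ to $l$, and $i,j$ run from $l+1$ to $n$.

We write $(\lambda|p)$ and $(\lambda|pq)$ for $\lambda\in\mathbb{R}^n$ with the indicated entries removed, and we set
\begin{align*}
F_p=\sigma_{k-1}(\lambda|p),\quad F_{pq}=\sigma_{k-2}(\lambda|pq)\ \ (p\neq q),\quad F_{pp}=0,
\end{align*}
and $\cF=\sum_pF_p=(n-k+1)\sigma_{k-1}$. For all $\lambda$,
\begin{gather}
\sigma_k=\lambda_pF_p+\sigma_k(\lambda|p),\qquad F_q-F_p=(\lambda_p-\lambda_q)F_{pq},\label{Id-1}\\
\sum_pF_p\lambda_p=k\sigma_k,\qquad \sum_pF_p\lambda_p^2=\sigma_1\sigma_k-(k+1)\sigma_{k+1}.\label{Id-2}
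\end{gather}
The following facts are standard; see \cite{LinT,Tru,Wang} and \cite[Section 2]{Lu}.

\begin{lemm}\label{Standard}
Let $\lambda\in\Gamma_k$ with $\lambda_1\geq\cdots\geq\lambda_n$.
\begin{enumerate}
\item $(\lambda|p)\in\Gamma_{k-1}$. In particular $F_p>0$ and $F_{pq}\geq0$.
\item $\lambda_k>0$, and $|\lambda_p|\leq n\lambda_k$ for $p\geq k$.
\item $\sigma_{k-1}\geq\lambda_1\cdots\lambda_{k-1}$ and $\cF\leq C(n)F_k$.
\item $(\sigma_k/\sigma_l)^{1/(k-l)}$ is concave on $\Gamma_k$ for $0\leq l<k$.
\end{enumerate}
\end{lemm}

Put $\Pi=\lambda_1\cdots\lambda_{k-1}$. By (2), products of $k-1$, $k$ and $k+1$ distinct entries of $\lambda$ are bounded by $C\Pi$, $C\Pi\lambda_k$ and $C\Pi\lambda_k^2$ respectively. Together with (3), (\ref{Id-1}) and (\ref{Id-2}), this gives, with $C=C(n)$,
\begin{gather}
\Pi\leq\cF\leq C\Pi,\qquad \sigma_k\leq C\lambda_k\sigma_{k-1},\qquad \sum_pF_p|\lambda_p|\leq C\lambda_k\cF,\label{Size}\\
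|F_p\lambda_p^2-\sigma_k\lambda_p|=|\lambda_p\sigma_k(\lambda|p)|\leq C\lambda_k^2\cF.\label{Square}
\end{gather}
We shall use the bilinear form $B=-\sigma_kD^2\ln\sigma_k$, that is,
\begin{align*}
B(\xi,\zeta)=-\sum_{p,q}F_{pq}\xi_p\zeta_q+\frac{1}{\sigma_k}\Big(\sum_pF_p\xi_p\Big)\Big(\sum_qF_q\zeta_q\Big).
\end{align*}
The concavity of $\sigma_k^{1/k}$ says that
\begin{align}\label{B-lower}
kB(\xi,\xi)\geq\frac{1}{\sigma_k}\Big(\sum_pF_p\xi_p\Big)^2.
\end{align}

\medskip

We turn to the geometry. Let $U$ be a compact subset of a Riemannian manifold $(\bar M^{n+1},\bar g)$, and suppose that there is a smooth function $\Phi\geq0$ near $U$ with
\begin{align*}
\bar\nabla^2\Phi\geq\bar g\quad\text{on }U.
\end{align*}
In $\mathbb{H}^{n+1}$ we take $\Phi=\cosh r$. Let $M$ be a compact admissible solution of (\ref{Eq}) immersed in $U$, possibly with boundary. A constant is \emph{universal} if it depends only on $n,k,U,\bar g,\Phi,\inf f$ and $\|f\|_{C^2}$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are universal, and subscripts such as $C_\theta$ indicate further dependence. Maclaurin's inequality gives $f\leq C\cF$.

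At a given point we use an orthonormal frame with $h_{pq}=\kappa_p\delta_{pq}$, and we write $h_{pqs}=\nabla_sh_{pq}$. The Codazzi equation and the interchanging formula give
\begin{gather}
h_{pqs}=h_{psq}+O(1),\label{Codazzi}\\
h_{qqpp}=h_{ppqq}+\kappa_q^2\kappa_p-\kappa_q\kappa_p^2+O(1+\kappa_1).\label{Simons}
\end{gather}
For a function $\chi$ on the unit tangent bundle, let $\chi_{\nu_p}$ and $\chi_{\nu_p\nu_q}$ denote its gradient and Hessian on the fibre $\mathbb{S}^n$. The function $\chi(X,\nu(X))$ on $M$ satisfies
\begin{align}\label{Chain}
\begin{split}
\chi_p&=\kappa_p\chi_{\nu_p}+O(1),\\
\chi_{pp}&=\sum_q\chi_{\nu_q}h_{ppq}+\kappa_p^2\chi_{\nu_p\nu_p}+O(1+|\kappa_p|),
\end{split}
\end{align}
with constants depending also on $\|\chi\|_{C^2}$.

Set $\psi=\ln f$ and $\xi^q=(h_{11q},\dots,h_{nnq})$. Differentiating $\ln\sigma_k=\psi$ gives
\begin{gather}
\sum_pF_ph_{ppq}=f\psi_q,\label{Diff-1}\\
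\sum_pF_ph_{ppqq}=B(\xi^q,\xi^q)+\sum_{p,s}F_{ps}h_{psq}^2+f\psi_{qq}.\label{Diff-2}
\end{gather}
The linearized operator is
\begin{align*}
\cL=\sum_pF_p\nabla_{pp}-f\sum_q\psi_{\nu_q}\nabla_q.
\end{align*}
By (\ref{Chain}) we have $\chi_{\nu_q}\psi_q-\psi_{\nu_q}\chi_q=O(1)$. Hence (\ref{Size}), (\ref{Chain}) and (\ref{Diff-1}) yield
\begin{align}\label{L-chi}
\cL\chi=\sum_pF_p\kappa_p^2\chi_{\nu_p\nu_p}+O\big((1+\kappa_k)\cF\big).
\end{align}
Since $\Phi_{pp}=\bar\nabla^2\Phi(e_p,e_p)-\kappa_p\,d\Phi(\nu)$, we also have
\begin{align}\label{L-Phi}
\cL\Phi\geq\cF-Cf.
\end{align}

Our test functions need not be differentiable where principal curvatures coincide. We replace them by the following lower supports.

\begin{lemm}\label{Support}
Let $1\leq l<n$, $\theta>0$ and $2\geq m_1\geq\cdots\geq m_l\geq1$. Suppose that $\kappa_1\geq1$, $\kappa_l\geq\theta\kappa_1$ and $\kappa_l>\kappa_{l+1}$ at an interior point $X_0$. Then there is a $C^2$ function $w\leq\sum_am_a\ln\kappa_a$ near $X_0$, with equality at $X_0$, such that at $X_0$ we have $w_p=\sum_am_ah_{aap}/\kappa_a$ and
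\begin{align}\label{L-w}
\cL w\geq\cQ+f\sum_am_a\big(k\kappa_a-\sigma_1+\kappa_a\psi_{\nu_a\nu_a}\big)-(C\kappa_k^2+C_\theta)\cF.
\end{align}
Here, with $m_{ab}=\min\{m_a,m_b\}$,
\begin{align}\label{Q}
\begin{split}
\cQ={}&\sum_a\frac{m_a}{\kappa_a}\Big(B(\xi^a,\xi^a)+\sum_{p,q}F_{pq}h_{pqa}^2+2\sum_{i,p}\frac{F_ph_{aip}^2}{\kappa_a-\kappa_i}\Big)\\
&-\sum_{a,b,p}m_{ab}\frac{F_ph_{abp}^2}{\kappa_a\kappa_b}.
\end{split}
\end{align}
\end{lemm}

\begin{proof}
Take normal coordinates $x$ at $X_0$, and regard $h$ as a matrix in the frame obtained by radial parallel transport. Let $\Omega(x)$ be the antisymmetric matrix whose only nonzero entries are
\begin{align*}
\Omega_{ia}=-\Omega_{ai}=\sum_px_p\,\frac{h_{aip}}{\kappa_a-\kappa_i}(X_0).
\end{align*}
The matrix $H=e^{-\Omega}he^{\Omega}$ has the same eigenvalues as $h$, and at $X_0$
\begin{align*}
\partial_pH_{ab}=h_{abp},\qquad \partial_p^2H_{aa}=h_{aapp}+2\sum_i\frac{h_{aip}^2}{\kappa_a-\kappa_i}.
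\end{align*}
With $m_{l+1}=0$, put
\begin{align*}
w=\sum_{c=1}^l(m_c-m_{c+1})\ln\det(H_{ab})_{a,b\leq c}.
\end{align*}
These blocks are positive definite near $X_0$. By Cauchy interlacing, the $c$-th determinant is at most $\kappa_1\cdots\kappa_c$, so $w$ is a lower support. At $X_0$ we obtain the formula for $w_p$, and
\begin{align*}
w_{pp}=\sum_a\frac{m_a}{\kappa_a}\Big(h_{aapp}+2\sum_i\frac{h_{aip}^2}{\kappa_a-\kappa_i}\Big)-\sum_{a,b}m_{ab}\frac{h_{abp}^2}{\kappa_a\kappa_b}.
\end{align*}
Multiply by $F_p$, sum, and use (\ref{Simons}), (\ref{Diff-2}) and (\ref{Chain}). The terms $f\psi_{\nu_q}h_{aaq}$ cancel against the first order part of $\cL$. Finally $\sum_pF_p\kappa_p^2\leq f\sigma_1+C\kappa_k^2\cF$ by (\ref{Square}), and (\ref{L-w}) follows.
\end{proof}

\section{A concavity inequality}

This section is algebraic. Let $1\leq l<k$ and $0<\theta\leq1$. We consider $\lambda\in\Gamma_k$ with $\lambda_1\geq\cdots\geq\lambda_n$ and
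\begin{align}\label{Gap}
\lambda_l\geq\theta\lambda_1,\qquad\lambda_{l+1}\leq\delta\lambda_1.
\end{align}
In this section all constants depend only on $n$ and $\theta$, and $\delta>0$ is sufficiently small in terms of $n$ and $\theta$. Note that $|\lambda_i|\leq n\delta\lambda_1$ for $i>l$. Set
\begin{align*}
d=k-l+1\geq2,\quad E=\sum_{i>l}F_i\lambda_i^2,\quad E_a=\frac{E}{d\lambda_a},\quad D=\sigma_k+\frac{E}{\lambda_1}.
\end{align*}

\begin{lemm}\label{Expansion}
Assume (\ref{Gap}). For $a,b\leq l<i$ we have
\begin{gather}
\lambda_aF_a=\sigma_k+O(E/\lambda_1),\qquad \lambda_aF_a=\sigma_k+E_a+O(\delta D),\label{Exp-1}\\
\lambda_a\lambda_bF_{ab}=\sigma_k+E_a+E_b+O(\delta D)\quad(a\neq b),\label{Exp-2}\\
\lambda_aF_{ai}=(1+O(\delta))F_i,\qquad D\leq C\delta\lambda_1F_i.\label{Exp-3}
\end{gather}
In particular $C^{-1}D\leq\lambda_aF_a\leq CD$.
\end{lemm}

\begin{proof}
By homogeneity we may take $\lambda_1=1$. Lemma \ref{Standard}(3) gives
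\begin{align*}
E\geq F_k\lambda_k^2\geq C^{-1}(\lambda_{l+1}\cdots\lambda_k)\lambda_k.
\end{align*}
By Lemma \ref{Standard}(2), a product of distinct entries is therefore $O(E)$ if at least $d$ of its indices exceed $l$, and $O(\delta E)$ if at least $d+1$ of them do. Thus
\begin{align*}
\sigma_k(\lambda|a)=O(E),\quad\sigma_{k+1}(\lambda|a)=O(\delta E),\quad\sigma_k(\lambda|ab)=O(\delta E).
\end{align*}
The first relation is the first part of (\ref{Exp-1}). The second gives
\begin{align}\label{Exp-4}
\lambda_a^2F_a=\lambda_a\sigma_k-\lambda_a\sigma_k(\lambda|a)=\lambda_a\sigma_k-\sigma_{k+1}+O(\delta E).
\end{align}
Summing over $a$ and subtracting from (\ref{Id-2}), we find
\begin{align*}
E=\sigma_k\sum_i\lambda_i-d\,\sigma_{k+1}+O(\delta E).
\end{align*}
So $-\sigma_{k+1}=E/d+O(\delta D)$, and (\ref{Exp-4}) becomes the second part of (\ref{Exp-1}). It follows that $F_a$ is comparable to $D$. The identity
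\begin{align*}
\lambda_a\lambda_bF_{ab}=\lambda_aF_a+\lambda_bF_b-\sigma_k+\sigma_k(\lambda|ab)
\end{align*}
now gives (\ref{Exp-2}).

Next, $F_a=\lambda_iF_{ai}+\sigma_{k-1}(\lambda|ai)$. If the last term is positive, then $(\lambda|ai)\in\Gamma_{k-1}$. At most $l-1\leq k-2$ entries of this vector exceed $\delta$, so the second inequality of (\ref{Size}), with $k-1$ in place of $k$, gives $\sigma_{k-1}(\lambda|ai)\leq C\delta F_{ai}$. In either case $F_a\leq C\delta F_{ai}$. Since $F_i=F_a+(\lambda_a-\lambda_i)F_{ai}$, this proves (\ref{Exp-3}).
\end{proof}

\begin{lemm}\label{Concavity}
Assume (\ref{Gap}). Let $\xi\in\mathbb{R}^n$, and put $x_b=\xi_b/\lambda_b$ for $b\leq l$. Then for each $a\leq l$,
\begin{align*}
B(\xi,\xi)+\frac{3}{2\lambda_a}\sum_{i>l}F_i\xi_i^2\geq\big(\sigma_k-C\sqrt\delta D\big)\sum_{b\leq l}x_b^2+E_ax_a^2.
\end{align*}
\end{lemm}

\begin{proof}
Again let $\lambda_1=1$. We measure errors in the norm
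\begin{align*}
\|\xi\|^2=D\sum_b\xi_b^2+\sum_iF_i\xi_i^2+\frac1{\sigma_k}\Big(\sum_pF_p\xi_p\Big)^2.
\end{align*}
Lemma \ref{Expansion} and the Cauchy--Schwarz inequality give
\begin{align}\label{Norm}
\begin{split}
&\sqrt D\,|\xi_i|\leq C\sqrt\delta\,\|\xi\|,\qquad\Big|\sum_iF_i\xi_i\Big|\leq C\sqrt D\,\|\xi\|,\\
&\sum_iF_i|\lambda_i\xi_i|\leq\sqrt E\,\|\xi\|.
\end{split}
\end{align}

Write $B=B_1+B_2$, where $B_1$ and $B_2$ are $-\sigma_k$ times the Hessians of $\ln\sigma_l$ and $\ln(\sigma_k/\sigma_l)$. By Lemma \ref{Standard}(4), $B_2$ is positive semidefinite. The function $\ln\sigma_l$ has bounded derivatives near $(\lambda_1,\dots,\lambda_l,0,\dots,0)$, and it equals $\sum_b\ln\lambda_b$ when the last $n-l$ entries vanish. Hence, by (\ref{Norm}),
\begin{align}\label{B1}
B_1(\xi,\zeta)=\sigma_k\sum_b\frac{\xi_b\zeta_b}{\lambda_b^2}+O\big(\sqrt\delta\,\|\xi\|\|\zeta\|\big)
\end{align}
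for all $\xi,\zeta$.

We bound $B_2$ from below by testing it against the vector $\zeta$ given by
\begin{align*}
\zeta_a=\lambda_a,\quad\zeta_b=0\ \ (b\neq a),\quad\zeta_i=-t\lambda_i^2,\qquad t=\frac{\lambda_aF_a-\sigma_k}{E}.
\end{align*}
Then $\sum_pF_p\zeta_p=\sigma_k$. By (\ref{Exp-1}) we have $t=O(1)$, so $\|\zeta\|^2\leq CD$. Moreover $tE-E_a$ is both $O(\delta D)$ and $O(E)$, so
\begin{align}\label{tE}
tE-E_a=O\big(\sqrt{\delta DE}\big).
\end{align}
We have $B(\xi,\zeta)=\sum_p\beta_p\xi_p$, where
\begin{align*}
\beta_p=F_p-\lambda_aF_{ap}+t\sum_jF_{pj}\lambda_j^2.
\end{align*}
For every $b\leq l$, (\ref{Exp-3}) gives $t\lambda_b\sum_jF_{bj}\lambda_j^2=E_a+O(\delta D)$. So by (\ref{Exp-1}) and (\ref{Exp-2}),
\begin{align}\label{beta-a}
\lambda_a\beta_a=\sigma_k+2E_a+O(\delta D),\qquad\beta_b=O(\delta D)\quad(b\neq a).
\end{align}
For $i>l$, (\ref{Id-1}) and Lemma \ref{Expansion} give
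\begin{align}\label{Fbi}
\lambda_bF_{bi}=F_i-F_b+\lambda_iF_{bi}=F_i+(1+O(\delta))\frac{\lambda_iF_i}{\lambda_b}+O(D).
\end{align}
Applying (\ref{Id-2}) to $\sigma_{k-1}$ and the vector $(\lambda|i)$, we get
\begin{align*}
\sum_qF_{iq}\lambda_q^2=(\sigma_1-\lambda_i)F_i-k\sigma_k(\lambda|i)=\big(\sigma_1+(k-1)\lambda_i\big)F_i-k\sigma_k.
\end{align*}
We remove the terms with $q\leq l$ by means of (\ref{Fbi}). As $k-1-l=d-2$, the result is
\begin{align}\label{beta-i}
\beta_i=t\Big(\sum_j\lambda_j\Big)F_i+\Big((d-2)t-\frac1{\lambda_a}+O(\delta)\Big)\lambda_iF_i+O(D).
\end{align}

Put $y=E^{-1}\sum_iF_i\lambda_i\xi_i$, so that $Ey^2\leq\sum_iF_i\xi_i^2$. Recall that $E/\lambda_a=dE_a$ and $\sum_j\lambda_j=O(\delta)$. Then (\ref{Norm}), (\ref{tE}) and (\ref{beta-i}) give
\begin{align*}
\sum_i\beta_i\xi_i=-2E_ay+O\big(\sqrt{\delta D}\,\|\xi\|\big).
\end{align*}
With (\ref{B1}) and (\ref{beta-a}), we conclude that
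\begin{align*}
B_2(\xi,\zeta)=2E_a(x_a-y)+O\big(\sqrt{\delta D}\,\|\xi\|\big).
\end{align*}
For $\xi=\zeta$ we have $x_a=1$ and $y=O(\delta)$, so $B_2(\zeta,\zeta)=2E_a+O(\sqrt\delta D)$. Evaluating $B_2$ on $\xi-\frac12x_a\zeta$, we obtain
\begin{align*}
B_2(\xi,\xi)&\geq E_a\Big(\frac32x_a^2-2x_ay\Big)-C\sqrt\delta\,\|\xi\|^2\\
&\geq E_ax_a^2-2E_ay^2-C\sqrt\delta\,\|\xi\|^2.
\end{align*}
Since $d\geq2$, we have $2E_ay^2\leq\lambda_a^{-1}\sum_iF_i\xi_i^2$. Adding $B_1(\xi,\xi)$ gives
\begin{align*}
B(\xi,\xi)+\frac1{\lambda_a}\sum_iF_i\xi_i^2\geq\sigma_k\sum_bx_b^2+E_ax_a^2-C\sqrt\delta\,\|\xi\|^2.
\end{align*}
By (\ref{B-lower}), $\|\xi\|^2\leq D\sum_bx_b^2+\sum_iF_i\xi_i^2+kB(\xi,\xi)$. Move the last two of these terms to the left side and divide by $1+Ck\sqrt\delta$. The lemma follows.
\end{proof}

\section{Semi-convex solutions}

Theorem \ref{Theorem-A} is the case $\partial M=\emptyset$ of the next result, with $U$ a closed ball in $\mathbb{H}^{n+1}$. The second estimate is of the type proved for graphs in \cite{CW,SUW}.

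\begin{theo}\label{Theorem-A-general}
Let $U$, $\Phi$ and $M$ be as in Section 2, and let $M$ be semi-convex with constant $K$. There is a universal constant $C$ such that, with $A=C(1+K)^2$,
\begin{align}\label{Global}
\max_M|\kappa|\leq e^{CA}\Big(1+\max_{\partial M}|\kappa|\Big).
\end{align}
If $\partial M\neq\emptyset$, then also
\begin{align}\label{Interior}
\Big(\Phi-\max_{\partial M}\Phi\Big)_+^A\,|\kappa|\leq e^{CA}\quad\text{on }M.
\end{align}
\end{theo}

For $k=1$ we have $\kappa_1\leq f+nK$, so we assume $k\geq2$. Fix the universal constants
\begin{align*}
\epsilon=\frac{1}{2k(k+\|\psi\|_{C^2})},\qquad m_a=1+(k-a)\epsilon\quad(1\leq a<k).
\end{align*}
Given $l<k$, we write $m=m_1+\cdots+m_l\in[1,2k]$. The next two statements do not use semi-convexity.

\begin{lemm}\label{Jacobi}
Let $1\leq l<k$ and $\theta,\tau\in(0,1]$. The following holds for all $\delta>0$ that are small in terms of $\theta$, $\tau$ and universal constants. If $\kappa$ satisfies (\ref{Gap}) and $\kappa_1\geq1/\delta$ at an interior point, then at that point the function $w$ of Lemma \ref{Support} satisfies
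\begin{align*}
\cL(w-\psi)\geq\frac14f\kappa_1+\frac1{8k}\sum_{i>l}F_iw_i^2-\tau\sum_{a\leq l}F_aw_a^2-(C\kappa_k^2+C_\theta)\cF.
\end{align*}
\end{lemm}

\begin{proof}
We begin with the terms that contain no derivative of $h$. By (\ref{L-chi}), (\ref{Square}) and (\ref{Gap}),
\begin{align*}
\cL\psi\leq f\sum_a\kappa_a\psi_{\nu_a\nu_a}+C\delta f\kappa_1+C(1+\kappa_k^2)\cF.
\end{align*}
Subtract this from (\ref{L-w}) and use $\sigma_1\leq\sum_a\kappa_a+n\delta\kappa_1$. We get
\begin{align*}
\cL(w-\psi)\geq{}&\cQ+f\sum_a\kappa_a\big(km_a-m+(m_a-1)\psi_{\nu_a\nu_a}\big)\\
&-C\delta f\kappa_1-(C\kappa_k^2+C_\theta)\cF.
\end{align*}
Because $l\leq k-1$, the coefficient of $f\kappa_a$ is at least $1-k\epsilon(k+\|\psi\|_{C^2})=\frac12$. So it remains to prove
\begin{align}\label{Q-goal}
\cQ\geq\frac1{8k}\sum_iF_iw_i^2-C_\theta\sqrt\delta\sum_aF_aw_a^2-C_\theta\cF.
\end{align}

In the first line of (\ref{Q}), discard the nonnegative terms $F_{pq}h_{pqa}^2$ with $p,q>l$, and the terms containing $F_ph_{aip}^2$ with $p\neq i$. By (\ref{Codazzi}) there is a totally symmetric tensor $T$ with
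\begin{align*}
T_{ppq}=h_{ppq},\qquad T_{pqs}=h_{pqs}+O(1).
\end{align*}
Replacing $\nabla h$ by $T$ does not change $\xi^a$ or $w_p$. Apart from the terms $B(\xi^a,\xi^a)$, we are left with squares whose coefficients are at most $C_\theta\cF/\kappa_1^2$, by Lemma \ref{Expansion}. Also $|h_{pqs}^2-T_{pqs}^2|\leq\delta T_{pqs}^2+C/\delta$. So the replacement costs a factor $1\pm\delta$ in these coefficients and an additive error $C_\theta\cF$. We divide the resulting terms into two groups.

\medskip

\emph{The terms $T_{abi}^2$.} By (\ref{Exp-3}), their sum is at least
\begin{align*}
\sum_{a,b,i}(2m_a-m_{ab}-C_\theta\delta)\frac{F_iT_{abi}^2}{\kappa_a\kappa_b}\geq\frac12\sum_{a,i}\frac{F_iT_{aai}^2}{\kappa_a^2}\geq\frac1{8k}\sum_iF_iw_i^2.
\end{align*}

\emph{The terms $B(\xi^a,\xi^a)$, $T_{aii}^2$ and $T_{abc}^2$.} Call their sum $\cQ'$, and put
\begin{align*}
x_{abc}=\frac{T_{abc}}{\sqrt{\kappa_a\kappa_b\kappa_c}},\qquad|x|^2=\sum_{a,b,c}x_{abc}^2.
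\end{align*}
Since $2(1-\delta)/(\kappa_a-\kappa_i)\geq3/(2\kappa_a)$, we may apply Lemma \ref{Concavity} to each $\xi^a$. With (\ref{Exp-1}) and (\ref{Exp-2}), this gives
\begin{align*}
\cQ'\geq{}&\sum_am_a\Big(f\sum_bx_{abb}^2+E_ax_{aaa}^2+\sum_{b\neq c}(f+E_b+E_c)x_{abc}^2\Big)\\
&-\sum_{a,b,c}m_{ab}(f+E_c)x_{abc}^2-C_\theta\sqrt\delta D|x|^2.
\end{align*}
By the symmetry of $x$, the right side equals
\begin{align*}
\sum_{a,b,c}\Big((m_a-m_{ab})f+(\mu_{abc}-m_{ab})E_c\Big)x_{abc}^2-C_\theta\sqrt\delta D|x|^2,
\end{align*}
where
\begin{align*}
\mu_{abc}=m_a\mathbf 1_{\{b\neq c\}}+m_b\mathbf 1_{\{a\neq c\}}+m_a\mathbf 1_{\{a=b=c\}}.
\end{align*}
Both $m_a-m_{ab}$ and $\mu_{abc}-m_{ab}$ are nonnegative. Consider a triple whose indices are not all equal. It has an ordering with $a<b$, for which $m_a-m_{ab}\geq\epsilon$. It also has an ordering with $c\notin\{a,b\}$, for which $\mu_{abc}-m_{ab}\geq1$. If $|x'|^2$ denotes the part of $|x|^2$ coming from such triples, then
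\begin{align*}
\cQ'\geq C^{-1}D|x'|^2-C_\theta\sqrt\delta D|x|^2.
\end{align*}
Finally $w_a=\sqrt{\kappa_a}\sum_bm_bx_{abb}$, so
\begin{align*}
Dx_{aaa}^2\leq CD|x'|^2+C\frac{D}{\kappa_a}w_a^2\leq CD|x'|^2+C_\theta F_aw_a^2.
\end{align*}
For small $\delta$ it follows that $\cQ'\geq-C_\theta\sqrt\delta\sum_aF_aw_a^2$. This proves (\ref{Q-goal}).
\end{proof}

The gap (\ref{Gap}) will be found by comparing the global maxima of $\kappa_1,\dots,\kappa_k$. We allow a general weight, since three different ones are needed.

\begin{prop}\label{Alternative}
There is a universal constant $C_1$, and for each $N\geq1$ a constant $C_2$ depending only on $N$ and universal constants, with the following property. Let $\rho\geq0$ be continuous on $M$, let $\omega=\ln\rho$ be $C^2$ where $\rho>0$, and put $\Lambda_p=\max_M\rho\kappa_p$. If $\Lambda_1>C_2\Lambda_k$, then there is a point $X_0$ at which $\Lambda_1\leq C_2\rho\kappa_1$ and one of the following holds:
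\begin{enumerate}
\item $X_0\in\partial M$;
\item $\kappa_1\leq C_2+|\nabla\omega|/N$;
\item $\cL\omega+C_2^{-1}\big(f\kappa_1+\sum_pF_p\omega_p^2\big)\leq(C_1\kappa_k^2+C_2)\cF$.
\end{enumerate}
\end{prop}

\begin{proof}
Starting from $\gamma_1=1$, define for $1\leq l<k$
\begin{align*}
\theta_l=\gamma_l^{2k}\,\frac{\inf f}{\sup f},\qquad\gamma_{l+1}=\theta_l\delta_l,
\end{align*}
where $\delta_l\in(0,1)$ will be chosen in terms of $\theta_l$, $N$ and universal constants. The constant $C_2$ is chosen last. If $C_2\geq1/\gamma_k$, then $\Lambda_k<\gamma_k\Lambda_1$. So for some $l<k$,
\begin{align*}
\Lambda_l\geq\gamma_l\Lambda_1,\qquad\Lambda_{l+1}<\gamma_{l+1}\Lambda_1.
\end{align*}
Let $X_0$ be a maximum point of
\begin{align*}
\frac1f\prod_{a\leq l}\Big(\frac{\rho\kappa_a}{\Lambda_1}\Big)^{m_a}.
\end{align*}
The maximum is at least $\gamma_l^{2k}/\sup f$, and each factor of the product is at most $1$. Hence $\rho\kappa_l\geq\theta_l\Lambda_1$ at $X_0$. It follows that $\Lambda_1\leq\rho\kappa_1/\theta_l$ there, and that (\ref{Gap}) holds with $\theta=\theta_l$ and $\delta=\delta_l$.

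Suppose that (1) and (2) fail, with $C_2\geq1/\delta_l$. Then $\kappa_1\geq1/\delta$ and $|\nabla\omega|\leq N\kappa_1$. The function $w-\psi+m\omega$ has an interior local maximum at $X_0$, so
\begin{align*}
w_p=\psi_p-m\omega_p,\qquad\cL(w-\psi)+m\cL\omega\leq0.
\end{align*}
Since $|\psi_p|\leq C(1+|\kappa_p|)$, we deduce from (\ref{Square}) that
\begin{gather*}
\sum_aF_a(w_a^2+\omega_a^2)\leq C_{\theta,N}\big(f\kappa_1+\kappa_k^2\cF\big),\\
\sum_iF_iw_i^2\geq\frac12\sum_iF_i\omega_i^2-C\delta f\kappa_1-C(1+\kappa_k^2)\cF.
\end{gather*}
Choose $\tau\leq1/(16k)$ with $\tau C_{\theta,N}\leq1/16$. Then choose $\delta_l$ so small that Lemma \ref{Jacobi} applies and $C\delta_l\leq1/16$. We obtain
\begin{align*}
0\geq m\cL\omega+\frac18f\kappa_1+\tau\sum_pF_p\omega_p^2-(C\kappa_k^2+C_\theta)\cF,
\end{align*}
where $C$ depends on neither $\theta$ nor $N$. Dividing by $m$ gives (3).
\end{proof}

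\begin{proof}[Proof of Theorem \ref{Theorem-A-general}]
Every negative monomial of $\sigma_k(\kappa)$ has a factor in $[-K,0)$. Therefore
\begin{align*}
f\geq\kappa_1\cdots\kappa_{k-1}(\kappa_k-CK),
\end{align*}
and so $\kappa_k\leq C(1+K)$ on $M$. This is the only use of semi-convexity. We apply Proposition \ref{Alternative} with $N=1$. Let $A$ be any number such that
\begin{align*}
A\geq\Big(1+\max_U\Phi\Big)\Big(1+\max_M\big(\kappa_k+C_1\kappa_k^2\big)+C_2\Big).
\end{align*}
Every sufficiently large universal multiple of $(1+K)^2$ qualifies.

First let $\rho=e^{A\Phi}$. By (\ref{L-Phi}), $\cL\omega\geq A\cF-CAf$. So each of (2) and (3) implies $\kappa_1(X_0)\leq CA$. Including case (1) and the case $\Lambda_1\leq C_2\Lambda_k$, we get
\begin{align*}
\max_M\kappa_1\leq\Lambda_1\leq Ce^{CA}\Big(A+\max_{\partial M}\kappa_1\Big).
\end{align*}
As $|\kappa_p|\leq n\kappa_1$, this is (\ref{Global}).

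Next let $\eta=(\Phi-\max_{\partial M}\Phi)_+$ and $\rho=\eta^A$. Case (1) cannot occur, since $\rho=0$ on $\partial M$. Where $\eta>0$,
\begin{align*}
\cL\omega\geq\frac A\eta(\cF-Cf)-\frac1A\sum_pF_p\omega_p^2.
\end{align*}
We have $A\geq C_2$ and $A/\eta\geq C_1\kappa_k^2+C_2$. So each of (2) and (3) implies $\eta\kappa_1\leq CA$ at $X_0$. In all cases $\Lambda_1\leq e^{CA}$, which gives (\ref{Interior}).
\end{proof}

\section{Star-shaped solutions for $k=n-1$}

Theorem \ref{Theorem-B} follows from the next result, with $U=\{r_1\leq r\leq r_2\}$ and $Z=\partial_r$. A constant field $Z$ in $\mathbb{R}^{n+1}$ gives an estimate for graphs that is independent of the gradient.

\begin{theo}\label{Theorem-B-general}
Let $n\geq3$ and $k=n-1$, and let $U$, $\Phi$ and $M$ be as in Section 2. Suppose that $\langle Z,\nu\rangle\geq0$ on $M$, where $Z$ is a smooth unit vector field near $U$. Then
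\begin{align*}
\max_M|\kappa|\leq C\Big(1+\max_{\partial M}|\kappa|\Big),
\end{align*}
where $C$ depends only on $\|Z\|_{C^2(U)}$ and universal constants.
\end{theo}

Here $\kappa_k$ is not bounded in advance, so we also need the product $\kappa_1\cdots\kappa_k$ as a test function. Take $l=n-1$ and $m_a=1$ in (\ref{Q}). Replace $B(\xi^a,\xi^a)$ by $-\sum_{p,q}F_{pq}\xi_p^a\xi_q^a$, and write $(\lambda,T)$ for $(\kappa,\nabla h)$. We denote the resulting quadratic form in $T$ by $\cQ_0(\lambda;T)$. It is homogeneous of degree $n-4$ in $\lambda$, and $\cQ\geq\cQ_0(\kappa;\nabla h)$.

The next lemma is a relative of the theorem of Gleason and Wolff \cite{GW} on Hessian determinants of harmonic functions.

\begin{lemm}\label{Top}
Let $n\geq3$, $\lambda_1,\dots,\lambda_{n-1}>0$ and $\sigma_{n-1}(\lambda)=0$. Then $\cQ_0(\lambda;T)>0$ for every totally symmetric $T\neq0$ such that $\sum_pF_pT_{ppq}=0$ for all $q$.
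\end{lemm}

\begin{proof}
Put $\mu_p=1/\lambda_p$, $\mu=\sum_a\mu_a=-\mu_n$ and $S=-\sigma_n>0$. Then
\begin{align*}
F_p=S\mu_p^2,\qquad F_{pq}=S\mu_p\mu_q(\mu_p+\mu_q)\quad(p\neq q).
\end{align*}
The constraint reads $\sum_p\mu_p^2T_{ppq}=0$. It implies
\begin{align*}
\sum_{p,q}F_{pq}\big(T_{pqa}^2-T_{ppa}T_{qqa}\big)=2S\sum_{p,q}\mu_p^2\mu_qT_{pqa}^2.
\end{align*}
In terms of the trace-free tensor $z_{pqs}=\mu_p\mu_q\mu_sT_{pqs}$, we therefore have
\begin{align*}
\frac{\cQ_0}{S}=\sum_{a,b,p}\frac{z_{abp}^2}{\mu_a\mu_b}-2\sum_{a,p}\frac{z_{anp}^2}{\mu_a(\mu_a+\mu)}.
\end{align*}
The terms with exactly one index equal to $n$ add up to
\begin{align*}
\sum_{a,b}\Big(1-\frac{\mu_b}{\mu_a+\mu}-\frac{\mu_a}{\mu_b+\mu}\Big)\frac{z_{abn}^2}{\mu_a\mu_b}.
\end{align*}
These coefficients are positive, because $\mu_a+\mu_b\leq\mu$ for $a\neq b$, and $\mu_a<\mu$. Next, $z_{ann}=-\sum_bz_{abb}$. The Cauchy--Schwarz inequality with weights $2\mu_a$ and $\mu_b$, $b\neq a$, gives
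\begin{align}\label{CS}
\frac{2z_{ann}^2}{\mu_a(\mu_a+\mu)}\leq\frac{z_{aaa}^2}{\mu_a^2}+2\sum_{b\neq a}\frac{z_{abb}^2}{\mu_a\mu_b}.
\end{align}
Summed over $a$, the right side is the part of $\sum_{a,b,c}z_{abc}^2/(\mu_a\mu_b)$ with $c\in\{a,b\}$. Hence $\cQ_0\geq0$.

If $\cQ_0=0$, then $z_{abn}=0$, and $z_{abc}=0$ unless $a=b=c$. Equality in (\ref{CS}) then forces $z_{aaa}=0$, since $\mu_a<\mu$. As $z$ is trace-free, $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem-B-general}]
Constants may now depend on $\|Z\|_{C^2(U)}$.

\emph{Step 1: a barrier.} For $k=n-1$ we have
\begin{align}\label{n-1}
F_p\kappa_p^2=f\kappa_p-\sigma_n,\qquad-\kappa_n\sum_{p\leq k}\frac1{\kappa_p}=1-\frac{f}{\kappa_1\cdots\kappa_k}.
\end{align}
If $\kappa_k^k\geq2f$, then $-\kappa_n\geq\kappa_k/(2k)$, and by (\ref{Size})
\begin{align*}
F_p\kappa_p^2\geq|\kappa_n|(\kappa_1\cdots\kappa_k-f)\geq C^{-1}\kappa_k^2\cF.
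\end{align*}
So in all cases $F_p\kappa_p^2\geq(C^{-1}\kappa_k^2-C)\cF$ for every $p$. Let $u=\langle Z,\nu\rangle\in[0,1]$ and $\chi=e^{-u}$. Then
\begin{align*}
\chi_{\nu_p\nu_p}=e^{-u}\big(\langle Z,e_p\rangle^2+u\big)\geq0,\qquad\sum_p\chi_{\nu_p\nu_p}\geq e^{-1}.
\end{align*}
Thus (\ref{L-chi}) and (\ref{Chain}) give
\begin{align}\label{Barrier}
\cL\chi\geq(C^{-1}\kappa_k^2-C)\cF,\qquad|\nabla\chi|\leq n\kappa_1+C.
\end{align}

\emph{Step 2: reduction to $\kappa_k$.} Apply Proposition \ref{Alternative} with $\omega=\alpha\chi+A\Phi$. First fix $\alpha\geq1$ such that $\alpha\cL\chi\geq(C_1\kappa_k^2-C)\cF$. Then take $N=2n\alpha$, which determines $C_2$. Finally choose $A$ so large that
\begin{align*}
\cL\omega\geq(C_1\kappa_k^2+C_2)\cF-CAf.
\end{align*}
Each of (2) and (3) now bounds $\kappa_1(X_0)$. Since $\omega$ is bounded, either the theorem holds or
\begin{align}\label{Comparable}
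\max_M\kappa_1\leq C\max_M\kappa_k.
\end{align}

\emph{Step 3: the product of $k$ curvatures.} Assume (\ref{Comparable}), and let $X_0$ be a maximum point of $\kappa_1\cdots\kappa_ke^{\beta\chi}$, with $\beta>0$ to be chosen. Then
\begin{align*}
\kappa_k(X_0)\geq\theta\max_M\kappa_1,\qquad\theta=C^{-k}e^{-\beta}.
\end{align*}
So it suffices to bound $\kappa_1(X_0)$ when $X_0$ is an interior point. We may assume that $\kappa_1(X_0)$ is large; then $\kappa_n<0$ by (\ref{n-1}). We apply Lemma \ref{Support} with $l=k$ and $m_a=1$. The coefficient of $\kappa_k^2\cF$ in (\ref{L-w}) does not depend on $\theta$. By (\ref{Barrier}) we can therefore fix $\beta$, and with it $\theta$, so that
\begin{align}\label{Last}
0\geq\cL(w+\beta\chi)\geq\kappa_1^{n-4}\cQ_0(\lambda;\nabla h)+(\kappa_k^2-C)\cF-C\kappa_1,
\end{align}
where $\lambda=\kappa/\kappa_1$.

By (\ref{n-1}), as $\kappa_1\to\infty$ the vector $\lambda$ approaches the compact set
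\begin{align*}
\{\theta\leq\lambda_1,\dots,\lambda_{n-1}\leq1,\ \sigma_{n-1}(\lambda)=0\}.
\end{align*}
By (\ref{Codazzi}) and (\ref{Diff-1}), $\nabla h$ is symmetric up to $O(1)$, and
\begin{align*}
\sum_pF_p(\lambda)h_{ppq}=\kappa_1^{2-n}f\psi_q=O(1).
\end{align*}
It follows that $\cQ_0(\lambda;\nabla h)\geq0$ once $\kappa_1$ and $|\nabla h|$ both exceed a constant $C$. Otherwise a limit of pairs $(\lambda,\nabla h/|\nabla h|)$ would contradict Lemma \ref{Top}. Hence $\cQ_0(\lambda;\nabla h)\geq-C$ whenever $\kappa_1$ is large. Since $\cF$ is comparable to $\kappa_1^{n-2}$ at $X_0$, inequality (\ref{Last}) gives $\kappa_1^n\leq C\kappa_1^{n-2}$. This bounds $\kappa_1(X_0)$ and completes the proof.
\end{proof}

\section{An example}

We prove Proposition \ref{Example} by joining two spheres through a neck of Delaunay type. In cylindrical coordinates about a geodesic, the metric of $\mathbb{H}^{n+1}$ is
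\begin{align*}
\frac{dy^2}{1+y^2}+(1+y^2)dz^2+y^2g_{\mathbb{S}^{n-1}}.
\end{align*}
Given a positive function $\alpha(y)$, put $W=1+y^2-y^2\alpha^2$, and consider a curve with
\begin{align}\label{ODE}
\dot y^2=W(y),\qquad\ddot y=\frac12W'(y),\qquad\dot z=\frac{y\alpha}{1+y^2}.
\end{align}
It has unit speed. By the formulas of do Carmo and Dajczer \cite{dCD}, the rotation hypersurface it generates has the principal curvature $\sqrt{1+y^2-\dot y^2}/y=\alpha$ with multiplicity $n-1$, and the remaining one is $(y-\ddot y)/(y\alpha)=(y\alpha)'$. Therefore
\begin{align}\label{Rotational}
\sigma_k(\kappa)=\binom nk\frac{(y^n\alpha^k)'}{ny^{n-1}}.
\end{align}

Fix a smooth function $0\leq\phi\leq1$ with $\phi=1$ on $(0,\frac14]$ and $\phi=0$ on $[\frac13,\infty)$. For small $\tau>0$, define $\alpha$ by
\begin{align*}
\alpha^k=2^k+\tau\phi(y)y^{-n}.
\end{align*}
Since $k<n$, we have $W\to-\infty$ as $y\to0$. As $\tau\to0$, we have $W\to1-3y^2$ smoothly on compact subsets of $(0,\frac12]$. So the largest zero $y_\tau$ of $W$ in $(0,\frac12)$ tends to $0$, and $\tau y_\tau^{k-n}\to1$. Consequently
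\begin{align*}
W(y_\tau t)\to1-t^{2-2n/k}\quad\text{in }C^1([1,2]).
\end{align*}
Moreover $y\alpha\leq2y+(\tau y^{k-n})^{1/k}$. On $[2y_\tau,\frac12]$ the last term is at most $2^{1-n/k}+o(1)$, and it tends to zero away from $y=0$. So $W\geq C^{-1}$ on this interval. Thus $y_\tau$ is a simple zero, and $\int_{y_\tau}^{1/2}W^{-1/2}dy\leq C$ uniformly in $\tau$.

Solve (\ref{ODE}) with $y(0)=y_\tau$ and $z(0)=0$, in both directions, until $y=\frac12$. This curve has uniformly bounded length. Where $y\geq\frac13$, all principal curvatures equal $2$, so each end lies on a geodesic sphere centred on the axis. Continue each end along its sphere to the pole. Since $z$ is strictly increasing along the profile, we obtain a smooth closed embedded hypersurface $M_\tau$, contained in a ball independent of $\tau$.

By (\ref{Rotational}), $\sigma_k(\kappa)=2^k\binom nk$ except on the two arcs of the original curve where $\frac14\leq y\leq\frac13$. On these arcs there is the additional term $\binom nk\tau\phi'(y)/(ny^{n-1})$, and $y$ is a function of $z$ with uniformly bounded derivatives of every order. Hence $\sigma_k(\kappa)=f_\tau(z)$, where $f_\tau\to2^k\binom nk$ smoothly. The hypersurface $M_\tau$ is admissible, because it is connected, has a strictly convex point, and satisfies $\sigma_k(\kappa)>0$. Finally $\alpha(y_\tau)\geq1/y_\tau\to\infty$. This proves Proposition \ref{Example}. \qed

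\end{document}
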